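\documentclass[11pt,oneside]{amsart}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{rep}[2]{\renewcommand{\reptitle}{#1 \ref{#2}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\TT}{\mathfrak T}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Equivariant Bridge Position in a Prescribed Trisection}
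\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act smoothly and orientation-preservingly on a closed $4$--manifold $X$. Meier and Scott showed that an invariant surface $\Ss\subset X$ is in equivariant bridge trisected position for some equivariant trisection, which is built from $\Ss$. We show that $\Ss$ can be equivariantly isotoped into such a position for \emph{any} given equivariant trisection, subject only to a necessary condition on the components of $\Ss$ that are fixed point-wise by a nontrivial element. The condition always holds in genus zero, which answers their question about equivariant tri-plane diagrams. We also show that two kinds of local moves relate equivariantly isotopic bridge positions, provided both are adapted to the same handle structures on the pieces of the trisection. This proviso is automatic in genus zero and for surfaces transverse to the singular set.
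\end{abstract}

\maketitle

\section{Introduction}

Meier and Zupan proved that a surface in a $4$--manifold with a Gay--Kirby trisection~\cite{GK} can be isotoped into bridge trisected position without changing the trisection~\cite{MZ17,MZ18}. This is why every knotted surface in $S^4$ has a tri-plane diagram.

Meier and Scott~\cite{MS} introduced trisections and bridge trisections that are equivariant for an action of a finite group $G$. Their main theorem~\cite[Theorem~4.1]{MS} says that, given finitely many invariant surfaces in a $4$--dimensional $G$--manifold $X$, \emph{some} equivariant trisection has each of them in equivariant bridge trisected position. That trisection comes from a triangulation containing the surfaces, so it depends on them and its genus is uncontrolled. They ask whether the genus-zero trisection of $S^4$ can always be used~\cite[Question~8.5]{MS}, and they ask for moves relating different bridge positions of an invariant surface~\cite[Subsection~8.2]{MS}.

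Our first result determines exactly which trisections can be used. The \emph{rigid part} $\Rr$ of an invariant surface $\Ss$ is the union of those components that are fixed point-wise by some nontrivial element of $G$. No equivariant isotopy can displace $\Rr$, and this turns out to be the only obstruction.

\begin{rep}{Theorem}{thm:exist}
Let $\TT$ be any $G$--equivariant trisection of $X$, and let $\Ss\subset X$ be a closed, embedded, invariant surface. The following are equivalent.
\begin{enumerate}
\item $\Ss$ is equivariantly isotopic to a surface in equivariant bridge trisected position with respect to $\TT$.
\item The rigid part of $\Ss$ meets each sector of $\TT$ in disks and each handlebody of $\TT$ in arcs.
\end{enumerate}
\end{rep}

Condition (2) is vacuous if, for instance, $\Ss$ is connected and $G$ acts faithfully on it. The surface may be non-orientable, may pass through isolated fixed points, and may meet fixed surfaces along curves. Part (1) of the next statement answers Question~8.5 of~\cite{MS}.

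\begin{rep}{Corollary}{cor:universal}
\textup{(1)} Every invariant surface can be equivariantly isotoped into equivariant bridge trisected position with respect to any genus-zero equivariant trisection of $S^4$. \textup{(2)} Every $X$ has a single equivariant trisection with this property.
\end{rep}

For uniqueness we use two kinds of local isotopy, each performed along an orbit (Definition~\ref{def:moves}). A \emph{bigon move} pulls a strand of one tangle through the central surface. A \emph{polygon move} pushes a $2n$--gon of the surface through one handlebody, so that $n$ alternate sides of the polygon are replaced in the tangle by the other $n$. A \emph{marking} is, roughly, a choice of equivariant $0$--handles and $1$--handles for each sector and handlebody, up to deformation and cancellation. A surface is \emph{adapted} to it if the corresponding Morse functions have only minima on the surface (Definition~\ref{def:marking}). Every bridge position is adapted to some marking, and the position in Theorem~\ref{thm:exist} can be chosen adapted to any marking.

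\begin{rep}{Theorem}{thm:unique}
Two surfaces in equivariant bridge trisected position with respect to $\TT$ that are adapted to the same marking are equivariantly isotopic if and only if they are joined by a finite sequence of surfaces in equivariant bridge trisected position, in which consecutive terms differ by a bigon move, a polygon move, or an equivariant isotopy preserving $\TT$.
\end{rep}

In two important cases, markings can be forgotten. Say that $\Ss$ is \emph{transverse to the singular set} if the stabilizer of each point of $\Ss\setminus\Rr$ acts trivially on the normal plane there.

\begin{rep}{Theorem}{thm:auto}
Suppose that $\TT$ has genus zero or that $\Ss$ is transverse to the singular set. Then any two equivariant bridge trisected positions of $\Ss$ with respect to $\TT$ are related as in Theorem~\ref{thm:unique}, and the spine of any one of them determines $\Ss$ up to equivariant isotopy.
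\end{rep}

The spine was known to determine $\Ss$ up to equivariant diffeomorphism~\cite[Theorem~3.17]{MS}. We do not know whether the marking can be dropped from Theorem~\ref{thm:unique} in general.

For trivial $G$, Theorem~\ref{thm:exist} is the theorem of Meier and Zupan, and uniqueness is known with perturbation as the only move, by~\cite{MZ17} in genus zero and by Hughes, Kim, and Miller~\cite{HKM} in general. Those proofs pass through banded unlink diagrams. We keep their idea of placing saddles on the central surface, but we simplify one piece of the trisection at a time. We use equivariant Morse theory~\cite{Was}, embedded Morse theory (see~\cite{BP}), Cerf theory~\cite{Cerf}, and the stability condition for invariant Morse functions found in work of Mayer~\cite{May} and of Bao and Lawson~\cite{BL}. In a related direction, Borodzik, Dai, Mallick, and Stoffregen give movie moves for cobordisms of involutive links~\cite{BDMS}.

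Sections~\ref{sec:background} and~\ref{sec:defs} set up the tools. Existence is proved in Section~\ref{sec:exist} and uniqueness in Section~\ref{sec:unique}. Section~\ref{sec:auto} contains Theorem~\ref{thm:auto} and two examples, and Section~\ref{sec:open} lists what remains open.

\section{Background on group actions and trisections}\label{sec:background}

This section fixes conventions and records the results that we quote. See~\cite{Bre} for equivariant tubular neighborhoods and isotopy extension.

The finite group $G$ acts smoothly, faithfully, and orientation-preservingly on the closed, connected, orientable $4$--manifold $X$. \emph{All functions are invariant, all isotopies and diffeomorphisms are equivariant, and a modification described in one place is made along the whole orbit.} Stabilizers act orthogonally in all charts.

A nontrivial element has fixed-point set of dimension at most two. So each component of $\Rr$ is a component of such a set and is preserved by every isotopy. If $x\in\Ss\setminus\Rr$, its stabilizer $G_x$ acts faithfully on $T_x\Ss$. We call $x$ \emph{free} if $G_x$ is trivial, a \emph{mirror point} if $G_x$ is generated by one reflection of $T_x\Ss$, and a \emph{pivot} if $G_x$ contains a nontrivial rotation of $T_x\Ss$. There are finitely many pivots. The mirror points form curves, which lie in $2$--dimensional orbit-type strata of $X$.

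We recall the definitions of~\cite{MS}. An action on a $1$--handlebody is \emph{linearly parted} if an invariant system $\Bb$ of disjoint, neat, codimension-one balls cuts it into balls (the $0$--handles), with all stabilizers acting linearly. By doubling balls, we always assume that no element exchanges the two sides of a ball of $\Bb$. An \emph{equivariant trisection} $\TT$ is a trisection $X=X_1\cup X_2\cup X_3$ whose sectors are invariant and linearly parted. We write $H_i=X_{i-1}\cap X_i$ and $\Sigma=X_1\cap X_2\cap X_3$. On a neighborhood $\Sigma\times\C$ of $\Sigma$, the trisection is pulled back from three equally spaced rays in $\C$. Corners are rounded as needed.

An invariant tangle or disk-tangle is \emph{linearly parted as a pair} if $\Bb$ can be chosen so that each $0$--handle contains at most one component, and $\Bb$ misses an invariant family of bridge-disks or bridge-balls that meet one another only along the tangle. A surface is in \emph{equivariant bridge trisected position}, or briefly \emph{bridge position}, if it meets each $X_i$ in such a disk-tangle and each $H_i$ in a trivial tangle.

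We quote four facts. Only the first is needed for Theorem~\ref{thm:exist}.
\begin{enumerate}
\item[(F1)] Every action on a $3$--dimensional handlebody is linearly parted, and a linearly parted action on a ball is linear. If $B\in\Bb$ lies between $0$--handles in different orbits and is invariant under the stabilizer of one of them, then $\Bb\setminus G\cdot B$ is again a linear parting~\cite[Corollaries~3.6 and~3.8, Lemma~3.7]{LP}.
\item[(F2)] Two disk-tangles in $4$--dimensional $1$--handlebodies that are linearly parted as pairs and have the same boundary $G$--pair are diffeomorphic rel boundary~\cite[Theorem~5.9(2)]{LP}.
\item[(F3)] An invariant trivial tangle is linearly parted as a pair~\cite[Lemma~3.9, Corollary~3.11]{MS}.
\item[(F4)] An unknot in $S^3$ invariant under a finite subgroup of $O(4)$ is equivariantly isotopic to a round circle~\cite{FL}, hence to a great circle.
\end{enumerate}

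A \emph{piece} is one of the six manifolds $X_i$, $H_i$. A \emph{position} is an invariant surface transverse to $\Sigma$ and to each $H_i$. Given a position $\Ss$ and a piece $Z$, we write $d=\dim Z$ and $M=\Ss\cap Z$, and we call $(Z,M)$ the \emph{$Z$--pair}.

Since $G$ preserves each sector, the stabilizer of a point of $\Sigma$ or $\Int H_i$ acts trivially on the normal space. Therefore every orbit-type stratum of $X$ is transverse to $\Sigma$ and the $H_i$, and so is $\Rr$.

\begin{lemma}\label{lem:fixed}
A position has no pivot on any $H_i$. If $x\in\Int M\setminus\Rr$ and the subspace $V\subset T_xZ$ fixed by $G_x$ is nonzero, then $V\not\subset T_xM$.
\end{lemma}

\begin{proof}
At a pivot, $T_x\Ss$ is orthogonal to all fixed vectors, and the normal to $H_i$ is fixed. This gives the first claim, and the second for pivots. At a mirror point, $\dim V=d-2$ and $\dim(V\cap T_xM)=d-3$. At a free point, $V=T_xZ$.
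\end{proof}

\section{Definitions and basic notions}\label{sec:defs}

In this section, we reformulate bridge position and introduce the moves and Morse functions used to reach it. We regard an ambient isotopy as moving either $\Ss$ or $\TT$, whichever is convenient.

\subsection{Cores and trivial pairs}

A \emph{linear pair} is a copy of $(B^d,B^{d-2})$ or $(B^d,\varnothing)$ on which its stabilizer acts orthogonally.

\begin{definition}
An invariant subpair $(K,N)$ of $(Z,M)$, with $N=K\cap M$, is a \emph{core} if an invariant system of disjoint, neat, linear $(d-1)$--balls missing $M$ cuts $(Z,M)$ into $(K,N)$ and linear pairs. No ball may have $K$ on both sides. The balls in $\partial K$ are the \emph{feet} of $K$. The pair $(Z,M)$ is \emph{trivial} if the empty pair is a core.
\end{definition}

A \emph{half-ball} of $(K,N)$ is a round half-ball in a linear chart of the pair centered at a point of $\partial K$, which may lie on $\partial N$. To \emph{trim} a pair is to remove disjoint half-balls, which does not change its diffeomorphism type. Feet and half-balls can be shrunk toward their centers by isotopy. A generic parallel copy of a ball-system misses a given finite set. Hence a core of a core is, after isotopy, a core.

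A component of $M$ is a \emph{split disk} if it can be isotoped, in the complement of the components outside its orbit, to a small cap $\{z=0,\ t=|x|^2-\epsilon\}$ in a boundary chart $\{(x,z,t):t\le0\}$ that misses the rest of $M$. (For $d=3$ it is an arc.) Adding a split disk amounts to taking the boundary connected sum with a linear pair, at a boundary point of that pair which is fixed by its stabilizer and is off the disk. In particular, it preserves triviality.

\begin{lemma}\label{lem:trivial}
A position is a bridge position if and only if its six pairs are trivial.
\end{lemma}

\begin{proof}
Let $(W,D)$ be one of the linear pairs of a trivial pair, with $D\ne\varnothing$. Each ray normal to $D$ spans, together with $D$, a flat half-ball, and two of these coincide or meet exactly in $D$. For all but finitely many rays, the orbit of this half-ball misses the centers of the parting balls in $\partial W$, and so misses those balls after an isotopy. This gives the required bridge-balls or bridge-disks.

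Conversely, by (F3) all six pairs of a bridge position are linearly parted as pairs. Let $W$ be a $0$--handle containing a component $D$. If $d=4$, then $\partial D$ may be taken to be a great circle by (F4), and $(W,D)$ is linear by (F2). If $d=3$, apply (F4) to the double of $(W,D)$, with the reflection of the double adjoined to the group.
\end{proof}

\subsection{Elementary moves}

\begin{definition}\label{def:moves}
An \emph{elementary move} is an isotopy $\Ss_\tau$, or its reverse, that is supported in the orbit of a small chart, is transverse to $\Sigma$ and the $H_i$ except at the origin at time $\tau=0$, and has one of the following forms near the origin.
\begin{enumerate}
\item \emph{Bigon move.} The coordinates are $(u,v,w)\in\R^2\times\C$, with $\TT$ pulled back from $\C$, and
$$\Ss_\tau=\{v=0,\ u^2=k(w)+\tau\}.$$
Here $k(0)=0$, and $dk_0$ is positive on one of the three rays and negative on the others. The stabilizer is trivial or is generated by $(u,v)\mapsto(-u,-v)$.
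\item \emph{Polygon move.} The coordinates are $(z,v,t)\in\C\times\R\times\R$, with $H_i=\{t=0\}$, and
$$\Ss_\tau=\{v=0,\ t=\operatorname{Re}z^n+\tau\},\qquad n\ge2.$$
The stabilizer acts on $z$ as a subgroup of the dihedral group preserving $\operatorname{Re}z^n$.
\item \emph{Cap move.} This is the same as (2), with $t=|z|^2-\tau$ and trivial stabilizer.
\end{enumerate}
\end{definition}

Consider a \emph{forward} bigon move ($\tau$ increasing) with $dk_0$ positive on the ray of $H_i$. It gives to $X_{i+1}$ a thin neighborhood of an arc in $H_i$ running from $\Sigma$ to a strand. That strand is severed, each of $X_{i+1}$ and $H_{i\pm1}$ gains a split disk, and the pairs of the other two sectors change by an isotopy. So a forward bigon move preserves triviality of every pair except possibly that of $H_i$. A forward cap move adds a split disk to one sector and punctures the surface in another.

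\begin{lemma}\label{lem:generic}
Every invariant surface is isotopic to a position. Two isotopic positions are related by elementary moves and isotopies preserving $\TT$.
\end{lemma}

\begin{proof}
Perturb first the pivots, then the mirror curves, then the free part, each within its stratum of $X$. The strata are transverse to $\Sigma$ and the $H_i$. So we can arrange that pivots miss the $H_i$, that mirror curves miss $\Sigma$ and are transverse to the $H_i$, and that the free part is transverse to everything. The result is a position.

Do the same for an isotopy $\Ss_\tau$. Pivots now miss $\Sigma$, and transversality to $\Sigma$ fails at finitely many orbits and times. At each of these, the projection $\Ss_\tau\to\C$ has a fold whose image sweeps across $0$. This is ordinary general position at a free point. At a mirror point, the projection has the form $\Pi(u^2,y)$, with $y$ a coordinate along the mirror curve, and generically $d\Pi$ is invertible. By the Morse lemma with parameter $w$, there are charts preserving $\TT$ in which $\Ss_\tau=\{v=0,\ u^2=k_\tau(w)\}$. Thus the surface is the double of a planar region $\Omega_\tau=\{k_\tau\ge0\}$, and any isotopy of that region gives an isotopy of the surface. An open half-plane contains at least one of the three rays. Let $\Omega_\tau$ first cross $0$ by sending a thin tongue along such a ray, and then finish its motion with $0$ in its interior. The crossing is now a bigon move.

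All other failures of transversality occur in the interiors of the $H_i$. At each of them, $\Ss_\tau$ is locally the graph $t=h_\tau(z)$ of an invariant function, which we are free to modify. Where a pivot crosses $H_i$, replace $h_\tau$ near that point and time by $\operatorname{Re}z^n+h_\tau(0)$, where $n$ is the order of the rotation subgroup of the stabilizer. Next, make the remaining tangencies of mirror curves with $H_i$ generic. At each, keep $h_\tau$ on the mirror curve and change it nearby to $\pm\operatorname{Re}z^2+h_\tau(0)$. Both kinds of event are now polygon moves. The remaining tangencies are free, and generically they are cap moves or polygon moves with $n=2$. Between these events we have isotopies through positions, and these extend to isotopies preserving $\TT$.
\end{proof}

\subsection{Cuts}

Let $1\le k\le d-2$, and let $B$ be a $(d-k)$--dimensional half-ball. If $(d,k)=(4,1)$, let $\alpha\subset B$ be a standard arch with both ends on the flat face. Otherwise, let $\alpha$ be an interior point. Let $\beta$ be the vertical projection of $\alpha$ to the flat face, and let $E$ be the vertical half-disk or arc between $\alpha$ and $\beta$.

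\begin{definition}
A \emph{cut of index $k$} in $(Z,M)$ is an embedded $C=D^k\times B$, disjoint from or equal to each of its translates, that meets $M$ in $D^k\times\alpha$ and meets $\partial Z$ in the product of $D^k$ with the flat face. If $(d,k)=(4,1)$, we call $C$ a \emph{band}. The stabilizer of $C$ must be trivial, except that a band may be preserved by an involution that fixes the $D^1$--factor and rotates $B$, reversing $\alpha$. We write $(Z,M)|C$ for the result of removing the orbit of $C$.

The \emph{trace} of $C$ is $\{0\}\times E$, and we identify $\beta$ with $\{0\}\times\beta$. A band is \emph{admissible} if $\beta$ is transverse to $\Sigma$, has its ends off $\Sigma$, and \emph{meets} $\Sigma$. A cut of index two is admissible if the point $\beta$ is off $\Sigma$. For $d=3$, all cuts are admissible.
\end{definition}

To \emph{push} an admissible cut, first shrink it to a thin neighborhood of its trace. If $d=4$, slide $D^k\times\alpha$ across $D^k\times E$ and slightly out of $Z$. If $d=3$, make the forward bigon move along the arc $E$. The result is a position, well defined up to isotopy preserving $\TT$, whose $Z$--pair is $(Z,M)|C$.

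\begin{lemma}\label{lem:push}
\begin{enumerate}
\item Disjoint cuts can be made admissible by an isotopy of $(Z,M)$. The isotopy can be fixed near a closed invariant set that misses their traces and meets $\partial Z$ in finitely many arcs, or in disjoint balls not covering $\Sigma$.
\item Pushing an admissible cut in a sector changes the pairs of the other sectors only by isotopy and addition of split disks. Pushing a cut in a handlebody changes all five other pairs only in this way.
\item The push of an admissible band is a sequence of forward bigon moves followed by one polygon move.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A small isotopy gives transversality. For a symmetric band, one first moves the midpoint of $\beta$ off $\Sigma$ along its axis. The $3$--manifold $\partial Z$ is connected, and $\partial M$ and the singular set of $\partial Z$ are at most $1$--dimensional. So we can join a free point of $\beta$ to $\Sigma$ by an arc that misses these sets, the given set, the other traces, and its own translates. Drag a finger of $\beta$ along this arc and through $\Sigma$.

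(2) For handlebodies, this is the description of the bigon move given above. Let $Z$ and $Z'$ be sectors with common face $H$, and let $b=D^k\times\beta$. The new surface in $Z'$ is obtained by adjoining $b\cap H$ to the old one and pushing the interior into $Z'$. If $k=2$, this adds a split disk or nothing. If $k=1$, the components of $b\cap H$ are rectangles. Because $\beta$ crosses $\Sigma$, no rectangle contains both ends of $b$. A rectangle containing neither end becomes a split disk. A rectangle containing one end is attached to the old surface along one side, and so changes it by an isotopy.

(3) Perform the push gradually, advancing from both ends of $\beta$ toward an interior point off $\Sigma$, which is the midpoint if the band is symmetric. Whenever an advancing tip crosses $\Sigma$, a strand is pulled through $\Sigma$ along an arc in its handlebody, which is a forward bigon move. The two tips finally merge by a polygon move with $n=2$.
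\end{proof}

\subsection{Markings and Morse functions}

\begin{definition}\label{def:marking}
A \emph{handlebody function} on a piece $Z$ is an invariant Morse function that is constant, maximal, and regular on $\partial Z$ and has only critical points of index zero and one. We require that the points of index one lie off $\Rr$ and that their stabilizers fix the negative direction. Two handlebody functions are \emph{equivalent} if they are related by paths of handlebody functions and by births and deaths, off $\Rr$, of cancelling pairs of critical points with the same stabilizer.

A \emph{marking} is an equivalence class of handlebody functions on each of the six pieces. The pair $(Z,M)$ is \emph{adapted} if, for some $f$ in the marking, every critical point of $f|_M$ is a nondegenerate minimum. A position is adapted if its six pairs are.
\end{definition}

Adding a split disk preserves adaptedness: put the new disk in a collar, and extend $f$ by the collar coordinate. A trivial pair is adapted to the function that is radial on each of its linear pairs.

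A \emph{critical orbit} is an orbit of critical points of $f$ or of $f|_M$. A handlebody function is \emph{good} if
\begin{enumerate}
\item[(i)] each critical point of $f$ on $M$ lies on $\Rr$ or is an isolated fixed point of its stabilizer in $Z$, and so has index zero;
\item[(ii)] $f|_M$ is Morse, and stabilizers act trivially on the negative spaces of its Hessians; and
\item[(iii)] distinct critical orbits have distinct values.
\end{enumerate}
A critical orbit is \emph{active} if it is critical of positive index for $f|_M$, and \emph{passive} otherwise. An adapted pair has a good function in the marking with no active orbit, by a small perturbation.

\begin{lemma}\label{lem:cerf}
A handlebody function can be deformed to a good one, keeping it fixed on a sublevel set where it is already good. Two good functions joined by a path of handlebody functions are joined by such a path that is good except at finitely many times, when one of the following happens.
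\begin{enumerate}
\item[(a)] Two critical orbits exchange heights.
\item[(b)] A critical orbit of $f$ passes through $M$, at nondegenerate minima of $f|_M$.
\item[(c)] Two orbits of critical points of $f|_M$, of indices zero and one, are born or die. They are both free or both on mirror curves.
\item[(d)] Two free orbits of critical points of $f|_M$, of indices one and two, are born or die.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat a path $f_\tau$. The first claim follows from the same argument without the parameter.

A critical point $p$ of $f_\tau$ moves in an orbit-type stratum, with tangent space $V$. The Hessian splits along $V\oplus V^\perp$ and is positive definite on $V^\perp$. Suppose $V\ne0$ and $p\notin\Rr$. By Lemma~\ref{lem:fixed}, after composing $f_\tau$ with small isotopies, $p$ meets $M$ at only finitely many times, and never if $p$ is free. At such a time $T_pM\subset V^\perp$, unless $p$ is a mirror point in a sector. In that case $T_pM\cap V$ is a line in the plane $V$. For nearby times, compose $f_\tau$ with a rotation of $V$ supported near $p$, so that the Hessian becomes positive on this line. Now every critical point of $f_\tau$ on $M$ is a nondegenerate minimum of $f_\tau|_M$. This accounts for all critical points of $f_\tau|_{\Rr\cap Z}$, since an invariant gradient is tangent to $\Rr$.

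Fix a compactly supported function $\chi$ with $\chi(s)=s$ near $0$. Let $x$ be a pivot, or a mirror point if $d=3$, and let $r$ be the distance to $x$. The times at which the Hessian of $f_\tau|_M$ at $x$ is not positive definite form a compact set, and at these times $x$ is a regular point of $f_\tau$. Add
$$\lambda\,\delta^2\chi(r^2/\delta^2)$$
to $f_\tau$, where $\lambda=\lambda(\tau)\ge0$ is large on that set and supported near it. This adds $2\lambda$ times the identity to the Hessian at $x$. It changes the gradient by $O(\delta)$, so for small $\delta$ it creates no critical point of $f_\tau$. Thus $x$ is now always a nondegenerate minimum of $f_\tau|_M$.

For $d=4$, consider next the pairs $(x,\tau)$ for which $x$ is a mirror point that is critical for $f_\tau|_M$, with non-positive second derivative across the mirror curve. They form a compact set that misses the pivots, the boundary, and the critical points of $f_\tau$. Add the same expression, with $r$ the distance to the fixed surface and with $\lambda=\lambda(x,\tau)$ large on this set and supported near it. This leaves $f_\tau$ unchanged on the mirror curves and makes those second derivatives positive.

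The conditions achieved so far are open. Perturb the family so that it is generic on the mirror curves. By the splitting lemma, all critical points near a mirror curve then lie on it, and they either satisfy (ii) or are births or deaths as in (c). The other critical points that remain to be treated are free, and ordinary Cerf theory~\cite{Cerf} applies to them in the quotient. Finally, make the critical values generic.
\end{proof}

We use the same terms for restrictions of good functions to sublevel pairs, and for pairs identified with these.

\begin{lemma}\label{lem:datum}
Let $f$ be good on $(K,N)$, and let $(K^-,N^-)$ be the sublevel pair just below the top critical orbit. If that orbit is passive, then $(K^-,N^-)$, enlarged by a collar, is a core of $(K,N)$. If it is active, then $(K^-,N^-)$, enlarged by a collar, is $(K,N)|C$ for a cut $C$.
\end{lemma}

\begin{proof}
A minimum of $f$ contributes a linear pair, and a point of index one contributes a $1$--handle missing $N$. At any other point of a critical orbit, the equivariant Morse lemma gives a chart in which $f=t+\text{const}$ and
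$$N=\{z=0,\ t=|x|^2-|y|^2\},\qquad (x,y,z,t)\in\R^{d-2-k}\times\R^k\times\R\times\R.$$
If $k=0$, a split disk appears. If $k>0$, the stabilizer fixes $y$ by (ii), so the point is free or is a mirror point with $(d,k)=(4,1)$. Take $\partial K$ to be the level $t=\epsilon$. Then $\{y=z=0,\ |x|^2\le t\le\epsilon\}$ is the trace of a cut whose $D^k$--coordinate is $y$. Off the cut, the flow of a gradient-like field tangent to $N$ provides the collar.
\end{proof}

We call the ball-system or cut in Lemma~\ref{lem:datum} the \emph{datum} of the top orbit. It is determined up to isotopy of $(K,N)$. It can be isotoped off any given disjoint half-balls or feet: shrink these toward their centers, and take a generic thin parallel copy of the datum.

\section{Existence of equivariant bridge positions}\label{sec:exist}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:exist}
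Let $\TT$ be any $G$--equivariant trisection of $X$, and let $\Ss\subset X$ be a closed, embedded, invariant surface. The following are equivalent.
\begin{enumerate}
\item $\Ss$ is equivariantly isotopic to a surface in equivariant bridge trisected position with respect to $\TT$.
\item The rigid part of $\Ss$ meets each sector of $\TT$ in disks and each handlebody of $\TT$ in arcs.
\end{enumerate}
The surface in \textup{(1)} can be chosen adapted to any given marking.
\end{theorem}

Condition (2) enters only through the next lemma.

\begin{lemma}\label{lem:marking}
If condition \textup{(2)} holds, then a marking exists.
\end{lemma}

\begin{proof}
Let $\Bb$ linearly part a piece $Z$, using (F1) if $d=3$. Suppose a $0$--handle or parting ball $W$ meets a component of $\Rr$ fixed by $g\ne1$. Then $g$ stabilizes $W$, and $\Rr$ contains the linear disk $\Fix(g)\cap W$. All such disks pass through the center of $W$, and $\Rr$ is embedded. So $\Rr\cap W$ is a single linear disk.

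Each component $D$ of $\Rr\cap Z$ is a disk or an arc, so the dual graph of $D\cap\Bb$ in $D$ is a tree. If the tree has an edge, let $W$ be a leaf, $B$ its edge, and $W'$ the other end of $B$. The stabilizer of $W$ preserves $B$, which is the only ball adjacent to $W$ that meets $\Rr$. An element carrying $W$ to $W'$ would preserve $B$ and exchange its sides, so there is none. By (F1), the orbit of $B$ can be discarded. Repeating this, we reach a linear parting disjoint from $\Rr$. The corresponding Morse function~\cite{Was} is a handlebody function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Since isotopies preserve $\Rr$, (1) implies (2). Assume (2), fix a marking, and make $\Ss$ a position by Lemma~\ref{lem:generic}. Order the pieces as
$$(Z_1,\dots,Z_6)=(X_1,X_2,X_3,H_1,H_2,H_3).$$
Suppose the pairs of $Z_1,\dots,Z_{j-1}$ are adapted, and let $Z=Z_j$. By Lemma~\ref{lem:cerf}, there is a good function $f$ on $(Z,M)$ in the marking. If it has no active orbit, then $(Z,M)$ is adapted.

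Otherwise, apply Lemma~\ref{lem:datum} to the orbits above the highest active one. It shows that $(Z,M)$ is obtained from a core $(K,N)$ by attaching linear pairs, $1$--handles, and split disks, and that the highest active orbit gives a cut $C$ in $(K,N)$. Move $C$ off the feet, so that it is a cut in $(Z,M)$. Make it admissible and push it. By Lemma~\ref{lem:push}(2) and our choice of order, the earlier pairs remain adapted.

The new $Z$--pair is obtained from $(K,N)|C$ by the same attachments as before. Now $(K,N)|C$ carries the restriction of $f$ to the sublevel pair below the active orbit. Extend this function over the attachments, with the same passive orbits as before. If we ignore $M$, the function has only been deformed through handlebody functions, because an active orbit consists of regular points of $f$. So we have a good function in the marking with one active orbit fewer. By induction, $(Z,M)$ can be made adapted.

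In the end, all six pairs are adapted. They are trivial by Lemma~\ref{lem:datum}, so the surface is in bridge position by Lemma~\ref{lem:trivial}.
\end{proof}

\begin{corollary}\label{cor:universal}
\textup{(1)} Every invariant surface can be equivariantly isotoped into equivariant bridge trisected position with respect to any genus-zero equivariant trisection of $S^4$. \textup{(2)} Every $X$ has a single equivariant trisection with this property.
\end{corollary}

\begin{proof}
In genus zero, all six pieces are linear balls by (F1), so fixed surfaces meet them in disks and arcs. For (2), only finitely many embedded invariant surfaces are unions of components of fixed-point sets. By~\cite[Theorem~4.1]{MS}, some equivariant trisection has each of them in bridge position. It satisfies condition (2) of Theorem~\ref{thm:exist} for every $\Ss$.
\end{proof}

\section{Uniqueness of equivariant bridge positions}\label{sec:unique}

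We now compare different bridge positions of one surface.

\begin{theorem}\label{thm:unique}
Two surfaces in equivariant bridge trisected position with respect to $\TT$ that are adapted to the same marking are equivariantly isotopic if and only if they are joined by a finite sequence of surfaces in equivariant bridge trisected position, in which consecutive terms differ by a bigon move, a polygon move, or an equivariant isotopy preserving $\TT$.
\end{theorem}

Fix the marking and the isotopy class, and order the pieces as before. Let $\Pp_j$ be the set of positions in this class whose first $j$ pairs are trivial. Let $\sim_j$ be the equivalence relation on $\Pp_j$ generated by isotopies preserving $\TT$ and elementary moves between members of $\Pp_j$. We will show that simplifying $Z_j$ gives a well-defined map $\Pp_{j-1}/{\sim_{j-1}}\to\Pp_j/{\sim_j}$. Fix $j$, and let $Z=Z_j$.

\subsection{States and their outcomes}

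A \emph{state} $(P,K,f)$ consists of a position $P\in\Pp_{j-1}$, a core $(K,N)$ of its $Z$--pair $(Z,M)$, and a good function $f$ on $(K,N)$. If $K\ne\varnothing$, a \emph{step} consists of the following operations.
\begin{enumerate}
\item[(S1)] Move the datum of the top critical orbit off the feet by an isotopy of $(K,N)$.
\item[(S2)] Apply to $K$, $f$, and the datum an isotopy of $(Z,M)$ after which the datum, if it is a cut, is admissible.
\item[(S3)] Push the datum if it is a cut. In either case, replace $(K,N)$ by the smaller pair of Lemma~\ref{lem:datum}, with the function that it inherits.
\end{enumerate}
By Lemma~\ref{lem:push}(2), the result is a state with one critical orbit fewer. After finitely many steps the core is empty, so the position lies in $\Pp_j$. We call such a position an \emph{outcome} of the state. Changing a state by an isotopy of $(K,N)$ or of $(Z,M)$ does not change its set of outcomes, since the isotopy can be absorbed in the first step.

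\begin{definition}
States $(P,K,f)$ and $(P',K',f')$ are \emph{neighbors} if
\begin{enumerate}
\item $P$ and $P'$ are equal, or differ by an elementary move or by the push of an admissible band in $Z$; and
\item there is a diffeomorphism $\theta\colon(K,N)\to(K',N')$ with $f'\circ\theta=f$ that is the identity outside a union $U$ of disjoint half-balls. Here $K\setminus U$ misses the support of the modification in (1), and $U$ and $\theta(U)$ contain the feet of $K$ and $K'$, respectively.
\end{enumerate}
\end{definition}

When checking (2), we will not mention feet that are away from the place where the cores differ, since half-balls about these can be added to $U$.

\begin{lemma}\label{lem:neighbors}
Neighbors have $\sim_j$--equivalent outcomes, for a suitable choice of steps.
\end{lemma}

\begin{proof}
Choose the datum for $f$ off $U$. Through $\theta$, it is also a datum for $f'$. If it is a cut, Lemma~\ref{lem:push}(1) makes it admissible by an isotopy away from the support of the modification, and this is an isotopy of both $Z$--pairs. The push commutes with the modification, because their supports are disjoint. So after this simultaneous step the states are again neighbors.

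We end with two members of $\Pp_j$ that are related as in (1). If they differ by the push of a band, then $j\le3$. By Lemma~\ref{lem:push}(3), the push consists of forward bigon moves, which stay in $\Pp_j$, and a polygon move that ends at the other outcome.
\end{proof}

\begin{lemma}\label{lem:value}
All outcomes of a state are $\sim_j$--equivalent.
\end{lemma}

We call their class the \emph{value} of the state.

\begin{proof}
Induct on the number of critical orbits. States with fewer orbits have values, and neighbors among them have equal values by Lemma~\ref{lem:neighbors}. We must show that the value after the first step does not depend on the isotopies in (S1) and (S2). Throughout, the smaller core and its function are carried along with the datum.

Call two bands \emph{parallel} if they are the two ends $C_0=J_0\times B$ and $C_1=J_1\times B$ of a band $C=D^1\times B$, where $J_0$ and $J_1$ are disjoint intervals.

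\smallskip
\textbf{Claim.} Suppose that $C\subset K$, that $C_0$ and $C_1$ are admissible, and that each foot meeting $C$ lies inside $C$, between $C_0$ and $C_1$. Then pushing $C_0$ and pushing $C_1$ give the same value.
\smallskip

To see this, push both. The part of $C$ between $C_0$ and $C_1$ is a linear pair, attached to $(K,N)|C$ along a ball missing the surface, and it carries the feet that lay in $C$. So $(K,N)|C$ is a core of the new $Z$--pair, and we obtain a state. Moreover, $(K,N)|C$ is obtained from $(K,N)|C_0$ by trimming off the rest of $C$, which is a half-ball containing $C_1$. Hence the new state is a neighbor of the state obtained by pushing $C_0$ alone. The same holds for $C_1$, which proves the Claim.

\emph{Independence of (S2).} For a passive orbit there is nothing to prove. For a cut in a handlebody, an isotopy of the cut changes the result by an isotopy through positions.

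For a cut of index two, we may assume that the point $\beta$ crosses $\Sigma$ finitely many times, with the small disk $D^2\times\beta$ transverse to $\Sigma$ at those times. At a crossing, consider the position obtained by sliding $D^2\times\alpha$ out of $Z$ while this disk straddles $\Sigma$. It results from the push on either side by advancing the edge of the disk across $\Sigma$, which is a forward bigon move. This move stays in $\Pp_{j-1}$ and changes the $Z$--pair by an isotopy supported in half-balls. So the states on the two sides have a common neighbor.

Now let $C_\tau$, for $0\le\tau\le1$, be an isotopy of thin bands in $(Z,M)$, admissible at both ends. A band is isotopic to either of its ends, so the Claim applies to any two parallel admissible bands in this isotopy class. By Lemma~\ref{lem:push}(1), each $C_\tau$ has an admissible parallel copy $A_\tau$, and $A_\tau$ remains parallel to $C_{\tau'}$ for $\tau'$ near $\tau$. Suppose that $A$ and $A'$ are admissible and both parallel to $C_\tau$. Make $C_\tau$ admissible by an isotopy fixed near the traces of $A$ and $A'$. The result is parallel to both, so $A$ and $A'$ give the same value. Therefore the value given by $A_\tau$ is locally constant in $\tau$. At the two ends it equals the value given by $C_\tau$ itself.

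\emph{Independence of (S1).} Consider an isotopy of the datum in $(K,N)$, and take the feet to be small balls about their centers. As long as the datum misses the centers, its motion extends to an isotopy of $(Z,M)$, so the value is constant. If $\beta$ is a point, we can avoid the centers altogether by general position. For a band or a ball-system, at each time all but finitely many parallel copies miss the centers, and a copy that misses them does so at nearby times too. So it suffices to compare two parallel copies with feet between them. For bands, make both admissible and apply the Claim. For ball-systems, one resulting core is a trimming of the other, so the states are neighbors.
\end{proof}

\subsection{Changing the function and the position}

\begin{lemma}\label{lem:function}
For $P\in\Pp_{j-1}$, the value of $(P,Z,f)$ is the same for all good functions $f$ in the marking.
\end{lemma}

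We denote this value by $\Phi(P)$.

\begin{proof}
Along a path of good functions, the data change only by isotopy. So it suffices to consider the events (a)--(d) of Lemma~\ref{lem:cerf} and the births of Definition~\ref{def:marking}. By Lemma~\ref{lem:fixed}, a birth of the latter kind can be moved into a small ball off $M$, and we may assume that the functions before and after it are good.

In each case, we may take the two functions to agree outside a small neighborhood of the orbits involved. That neighborhood lies in a slab $f^{-1}[a,b]$ containing no other critical orbit. Take the same steps for both functions until the core is the sublevel pair at $b$.

In event (a), the two data are disjoint. Move both off the feet and make them admissible at once. The two steps then commute.

In event (b), or for a birth off $M$, the slab contains only passive orbits. Passing them does not change the position. Both resulting cores are copies of the sublevel pair at $a$, and they agree outside half-balls. So the states are neighbors.

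In event (c), the two extra steps take place in a half-ball about a point of $\partial N$. The first pushes a cut of index one that separates a split disk from $N$, and the second removes that disk from the core. Their combined effect on the core is a trimming, so again the states are neighbors.

In event (d), the two extra steps also take place in a half-ball about a point of $\partial N$. In that half-ball, the relevant part of $N$ is a graph over a strip in $\partial Z$ that starts on $\partial N$. The cut of index two is at the far end of the strip, and the band runs along the strip, joining the new hole to $\partial N$. By an isotopy of $(Z,M)$, drag the far end so that the strip crosses $\Sigma$ exactly once, across the band. Then both cuts are admissible. Together, their pushes drag a finger of $\partial N$ along the strip and once through $\Sigma$. This is a forward bigon move, and it changes the core by an isotopy supported in the half-ball. So the states are neighbors.
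\end{proof}

\begin{lemma}\label{lem:moves}
If $P\sim_{j-1}P'$, then $\Phi(P)=\Phi(P')$.
\end{lemma}

\begin{proof}
An isotopy preserving $\TT$ carries steps to steps. So suppose that $P,P'\in\Pp_{j-1}$ differ by an elementary move, and let $(Z,M)$ and $(Z,M')$ be their $Z$--pairs. Up to exchanging $P$ and $P'$, there are four cases.

\smallskip
\textbf{Case 1:} $M'$ is obtained from $M$ by an isotopy supported in half-balls (possibly the identity), or by adding a split disk.

Take a good function for $P$ in the marking. Transport it by the isotopy, or extend it over a collar containing the new disk and take one passive step. The resulting states are neighbors.

\smallskip
\textbf{Case 2:} $Z$ is a sector, and a cap move punctures $M$.

The move is the push of an admissible cut of index two. A good function for $P'$ extends over a collar to a good function for $P$ whose top orbit has this cut as its datum. The first step from $P$ then gives the state for $P'$.

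\smallskip
\textbf{Case 3:} $Z$ is a sector and a polygon move occurs in one of its faces, or $Z$ is the handlebody in which a bigon move severs a strand.

Near the move, $Z$ is a half-space $\{t\le0\}$, and $M$ is the part of a graph that lies in it. For the polygon move, choose $P$ so that this part is a star with $n$ legs. For the bigon move it is an arc, which we view as a star with $n=2$ legs. The move lifts the center of the star out of $Z$. Localize the move, and place a cut of index one across each leg, outside the support of the move, with vertical trace and with radial $D^1$--factor. A symmetry preserving a leg fixes its radial direction, so these are indeed cuts. They are cuts in both $(Z,M)$ and $(Z,M')$.

Make them admissible away from the support of the move, and push them all. We obtain $Q,Q'\in\Pp_{j-1}$, which still differ by the given move. Their $Z$--pairs have a common core $(K,N)$, obtained by removing a half-ball that contains the move. For $Q$, this half-ball contains one split disk, the center of the star. For $Q'$, it contains $n$ split disks, the tips of the legs.

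Let $f'$ be a good function for $P'$ in the marking. In $(Z,M')$, each cut separates off a tip inside a half-ball. So $(K,N)$ is obtained from $(Z,M')$ by trimming off the tips, one orbit at a time, and then trimming once more at the center. This gives a chain of neighbors from $(P',Z,f')$ to a state $(Q',K,g)$, which is in turn a neighbor of $(Q,K,g)$. Finally, extend $g$ over a collar to a function $f$ on $(Z,M)$ whose restriction to $M$ has a minimum at the center of the star and, above that, a point of index one on each leg. Then $f$ is a good function in the marking, and the first steps from $(P,Z,f)$ lead to $(Q,K,g)$.

\smallskip
\textbf{Case 4:} $Z$ is a handlebody, and the move occurs at a point $p\in\Int Z$.

Here $j\ge4$, so both $P$ and $P'$ meet every sector in disks. This rules out a cap move. Let $W\subset Z$ be a round ball about $p$ in the chart of the polygon move, with $M=M'$ outside the orbit of $W$. For small $\tau\ne0$, the distance to $p$ has exactly one critical point on each arc of $\operatorname{Re}z^n+\tau=0$, and it is a minimum.

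The marking contains a function with a minimum at $p$. Indeed, this is automatic if $G_p$ fixes no vector in $T_pZ$, and otherwise we can make $p$ regular and create a cancelling pair there. After a further deformation, the function is radial on $W$, and the orbit of $W$ is a sublevel set. By Lemma~\ref{lem:cerf} and a small perturbation in $W$, we may assume that it is good for both $P$ and $P'$, with only passive orbits in $W$.

Above that sublevel set, take the same steps for $P$ and $P'$, with all data and isotopies away from the orbit of $W$. The remaining steps are passive. So the two outcomes are members of $\Pp_j$ that differ by the original polygon move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The moves are isotopies, which gives one direction. Conversely, let $P$ and $P'$ be isotopic and adapted. By Lemma~\ref{lem:generic}, $P\sim_0P'$. Suppose that $P\sim_{j-1}P'$. The marking contains a good function on $Z_j$ with no active orbit for $P$, so $\Phi(P)$ is the class of $P$ itself. The same is true of $P'$. By Lemma~\ref{lem:moves}, $P\sim_jP'$. Hence $P\sim_6P'$.

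By Lemma~\ref{lem:trivial}, the members of $\Pp_6$ are bridge positions. No cap move joins two of them, since a cap move creates or destroys a closed curve in a handlebody.
\end{proof}

\section{Special cases and examples}\label{sec:auto}

In this section, we dispense with markings in two situations. We then show that neither the condition in Theorem~\ref{thm:exist} nor the polygon moves can be omitted.

\begin{theorem}\label{thm:auto}
Suppose that $\TT$ has genus zero or that $\Ss$ is transverse to the singular set. Then any two equivariant bridge trisected positions of $\Ss$ with respect to $\TT$ are related as in Theorem~\ref{thm:unique}, and the spine of any one of them determines $\Ss$ up to equivariant isotopy.
\end{theorem}

\begin{proof}
Let $(Z,M)$ be one of the pairs of a bridge position of $\Ss$. It is trivial by Lemma~\ref{lem:trivial}. We claim that $M$ is obtained from $\Rr\cap Z$ by successively adding split disks.

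Suppose that $\Ss$ is transverse to the singular set, and let $(W,D)$ be one of the linear pairs, with $D\not\subset\Rr$. Its stabilizer fixes every ray normal to $D$. So the flat half-ball chosen in the proof of Lemma~\ref{lem:trivial} is invariant, and sliding $D$ across it shows that $D$ is split.

Suppose instead that $\TT$ has genus zero. Then $Z$ is a linear ball, and its linear pairs are the vertices of a tree. We find a $G$--invariant vertex $W_0$ with $W_0\cap M=\Rr\cap Z$. If $\Rr\cap Z$ is nonempty, it is a single disk through the center of $Z$, and we take the vertex containing it. Otherwise, take any vertex $W$ fixed by $G$, and suppose that it contains a disk $D$. Then $G$ fixes a nonzero vector at the center of $W$. For $d=4$, this is because $\Fix(G)\cap Z$ is connected and contains the centers of two handlebodies. For $d=3$, it is because $|G|\le2$ by Lemma~\ref{lem:fixed}. By the same lemma, $G$ fixes a point of $\partial W\setminus D$. Insert an empty linear pair $W_0$ there, doubling the parting ball if the point lies in one.

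Root the tree at $W_0$. The stabilizer of a leaf other than $W_0$ preserves its edge, so the disk in that leaf, if any, is split. Delete the orbit of this disk, absorb those leaves into their neighbors, and continue. This proves the claim.

Every handlebody function has only minima on $\Rr\cap Z$. So, by the claim, every bridge position of $\Ss$ is adapted to every marking, and Theorem~\ref{thm:unique} applies.

Finally, let $Z$ be a sector, and let $M'\subset Z$ come from a bridge position with the same spine. By (F2), there is a diffeomorphism $\phi$ of $Z$ rel boundary with $\phi(M)=M'$. By uniqueness of collars, $\phi$ is isotopic rel boundary to a diffeomorphism $\phi_1$ that is the identity on a collar. By the claim, $M$ is isotopic rel boundary to some $M_1$ with $M_1\setminus\Rr$ inside this collar. Also, $\phi_1$ preserves $\Rr\cap Z$, whose components are components of fixed-point sets and meet $\partial Z$. Hence $\phi_1(M_1)=M_1$, and $M'$ is isotopic to $M$ rel boundary.
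\end{proof}

\begin{example}
Let $\Z_n$, with $n\ge2$, rotate $S^3$ about the core of a Heegaard solid torus $V$, and suspend the action to $S^4$. By~\cite[Proposition~7.1]{MS}, there is a genus-one equivariant trisection with $V\times I$ as a sector. The fixed $2$--sphere meets this sector in an annulus, so it cannot be isotoped into bridge position. Thus Corollary~\ref{cor:universal}(1) already fails in genus one.
\end{example}

\begin{example}
For the same action, take the genus-zero trisection. Let $\Ss$ be a small invariant sphere meeting the fixed sphere transversely in two points, which are its pivots. We can slide $\Ss$ along the fixed sphere into any sector. Cuts contain no pivots, so the proof of Theorem~\ref{thm:exist} gives one bridge position with both pivots in $X_1$ and another with both in $X_2$. Bigon moves do not carry a pivot from one sector to another, and neither does any isotopy supported off the singular set. So these positions cannot be related without polygon moves that have $n$--fold symmetry.
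\end{example}

\section{Open questions and further directions}\label{sec:open}

Theorem~\ref{thm:exist} is a complete criterion, but Theorem~\ref{thm:unique} retains a hypothesis in positive genus when $\Ss\setminus\Rr$ has mirror curves or passes through an isolated fixed point of some element.

\begin{question}
Does Theorem~\ref{thm:unique} hold for bridge positions adapted to different markings?
\end{question}

The difficulty is that (F2) identifies two linear partings of a sector by a diffeomorphism, and we do not know that this diffeomorphism can be realized by an isotopy.

One would also like to shorten the list of moves, so as to match~\cite{HKM} when $G$ is trivial.

\begin{question}
Is every bigon or polygon move with trivial stabilizer between bridge positions a composition of orbits of the perturbations of~\cite{MZ17,MZ18} and their inverses?
\end{question}

\begin{thebibliography}{BDMS26}

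\bibitem[BL24]{BL} E.~Bao and T.~Lawson, \emph{Morse homology and equivariance}, arXiv:2409.04694.

\bibitem[BDMS26]{BDMS} M.~Borodzik, I.~Dai, A.~Mallick, and M.~Stoffregen, \emph{Reidemeister and movie moves for involutive links}, arXiv:2604.26369.

\bibitem[BP16]{BP} M.~Borodzik and M.~Powell, \emph{Embedded Morse theory and relative splitting of cobordisms of manifolds}, J. Geom. Anal. \textbf{26} (2016), 57--87.

\bibitem[Bre72]{Bre} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Cer70]{Cerf} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem[FL95]{FL} M.~H. Freedman and F.~Luo, \emph{Equivariant isotopy of unknots to round circles}, Topology Appl. \textbf{64} (1995), 59--74.

\bibitem[GK16]{GK} D.~Gay and R.~Kirby, \emph{Trisecting 4-manifolds}, Geom. Topol. \textbf{20} (2016), 3097--3132.

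\bibitem[HKM20]{HKM} M.~C. Hughes, S.~Kim, and M.~Miller, \emph{Isotopies of surfaces in 4-manifolds via banded unlink diagrams}, Geom. Topol. \textbf{24} (2020), 1519--1569.

\bibitem[May89]{May} K.~H. Mayer, \emph{$G$-invariante Morsefunktionen}, Manuscripta Math. \textbf{63} (1989), 99--114.

\bibitem[MS25a]{LP} J.~Meier and E.~Scott, \emph{An equivariant Laudenbach-Po\'enaru theorem}, arXiv:2501.10524.

\bibitem[MS25b]{MS} J.~Meier and E.~Scott, \emph{Equivariant trisections for group actions on four-manifolds}, arXiv:2501.17999.

\bibitem[MZ17]{MZ17} J.~Meier and A.~Zupan, \emph{Bridge trisections of knotted surfaces in $S^4$}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7343--7386.

\bibitem[MZ18]{MZ18} J.~Meier and A.~Zupan, \emph{Bridge trisections of knotted surfaces in 4-manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), 10880--10886.

\bibitem[Was69]{Was} A.~G. Wasserman, \emph{Equivariant differential topology}, Topology \textbf{8} (1969), 127--150.

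\end{thebibliography}

\end{document}
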